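\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\eps{\varepsilon}
\def\vol{{\rm vol}}

\begin{document}

\title{On the cardinality of atoms in torsion-free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $C$ be a finite subset of a torsion-free group. An $n$-atom for $C$ is a smallest set minimizing $|XC|-|X|$ among the finite sets $X$ with at least $n$ elements. Hamidoune conjectured that an $n$-atom always has exactly $n$ elements. We disprove the conjecture for every $n\geq 2$, and we show that for infinitely many $n$ an $n$-atom can have more than $n+n^{0.63}$ elements. For $n=2$ we construct a torsion-free group with finite non-empty subsets $U$ and $C$ such that $|U|=3$ and no element of $UC$ is a unique product. Here three is the least possible cardinality.
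\end{abstract}

\section{Introduction}

Let $A$ and $B$ be finite non-empty subsets of a torsion-free group $G$, and let $AB=\{ab:\,a\in A,\ b\in B\}$. If $G$ is abelian, then it can be ordered, and lower bounds on $|AB|$ may be proved by removing extreme elements one at a time. This paper concerns the conjectured substitute for this procedure in an arbitrary torsion-free group.

We first recall some of the general estimates. Kemperman \cite{Kem56} proved that
\begin{equation}
\label{kemp}
|AB|\geq |A|+|B|-1,
\end{equation}
and Brailovsky and Freiman \cite{BrF90} determined the cases of equality. Suppose that no left coset of a cyclic subgroup contains $A$. Hamidoune, Llad\'o and Serra \cite{HLS98} obtained the next improvement of (\ref{kemp}) for non-abelian groups, and B\"or\"oczky, P\'alfy and Serra \cite{BPS12} showed that $|AB|>|A|+|B|+k$ as soon as $|B|>32(k+3)^6$.

The last two results use the isoperimetric method of Hamidoune \cite{Ham96}. For a finite non-empty $C\subset G$ and $n\geq 1$, put
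$$
\kappa_n(C)=\min\{|XC|-|X|:\ X\subset G,\ n\leq |X|<\infty\}.
$$
Among the sets $X$ attaining this minimum, those of least cardinality are called the $n$-atoms for $C$. The method replaces one factor of a small product set by an atom, so its strength depends on how small atoms are. By \cite[Section~2]{BPS12}, if $n\geq 2$, $k\geq 0$, $|C|\geq 3$ and $X$ is an $n$-atom for $C$, then
\begin{equation}
\label{BPS}
|XC|\leq |X|+|C|+k\mbox{ \ implies \ }|X|\leq n(2k+3).
\end{equation}
Hamidoune expected much more, see \cite[Section~2]{BPS12} and \cite[Conjecture~2.3]{AbJ18}.

\begin{conj}
\label{conj}
If $G$ is torsion-free, then each $n$-atom for a finite non-empty subset of $G$ consists of exactly $n$ elements.
\end{conj}

In other words, the minimum of $|XC|$ over the $s$-element sets $X$ should be a strictly increasing function of $s$. The conjecture holds for $n=1$ by (\ref{kemp}), and it holds for all $n$ in groups with the unique product property \cite{BPS12}. Abdollahi and Jafari \cite{AbJ18} verified it for $n=2$ and $|C|\leq 5$, and they record that it is open even for $n=2$. We show that $n=1$ is the only value for which it is true.

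\begin{theorem}
\label{thm:main}
For every $n\geq 2$ there exist a finitely presented torsion-free group $G$ and finite non-empty sets $U,C\subset G$ with $|U|=n+1$ such that the $n$-atoms for $C$ are precisely the left translates of $U$.
\end{theorem}
{\bf Remark } If $C$ lies in an infinite subgroup $H$, then the minimum of $|XC|$ over $s$-element sets is the same in $H$ as in $G$, because the parts of $X$ in the left cosets of $H$ can be translated to disjoint subsets of $H$. Therefore one may require in addition that $1\in C$ and that $C$ generates the group, if finite presentability is not asked for. Also, the direct sum of our groups is a counterexample for all $n\geq 2$ at once.\\

The conjecture cannot be saved by allowing a bounded error, or even an error of order $\sqrt n$.

\begin{theorem}
\label{thm:power}
There exist a finitely presented torsion-free group $G$ and a finite non-empty $C\subset G$ with the following property. If $k\geq 1$ and
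$$
3^k-\frac{2^k}{30}<n\leq 3^k,
$$
then every $n$-atom for the subset $C\times\cdots\times C$ of the direct power $G^k$ has at least $3^k$ elements.
\end{theorem}
{\bf Remark } Take the smallest admissible $n$. Since $\log_32>0.63$, the atoms have more than $n+n^{0.63}$ elements if $k$ is large.\\

An element of $UC$ is a unique product if it has just one representation $uc$ with $u\in U$ and $c\in C$. If $U$ is an $n$-atom and $|U|>n$, then $UC$ contains no unique product, as otherwise the corresponding $u$ could be deleted from $U$. Pairs without unique products in torsion-free groups were first found by Rips and Segev \cite{RiS87}, see also Steenbock \cite{Ste15}. In their examples one of the two sets has four elements. Promislow \cite{Pro88} gave an example with $U=C$ of cardinality $14$, and Nielsen and Soelberg \cite{NiS24} proved that $8$ is the least possible cardinality when $U=C$. If $|U|=2$, then a unique product always exists, because $gC\neq C$ for $g\neq 1$. We know of no earlier example with $|U|=3$, and our construction supplies one.

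\begin{theorem}
\label{thm:three}
There exist a finitely presented torsion-free group $G$ and finite non-empty sets $U,C\subset G$ such that $|U|=3$ and every element of $UC$ has at least two representations $uc$ with $u\in U$ and $c\in C$.
\end{theorem}

The absence of unique products is only a necessary condition in Theorem~\ref{thm:main}, where $U$ has to be compared with all other finite subsets of the group. To make this comparison we let $G$ act simply transitively on the edges of a graph. The set $U$ is a shortest cycle of this graph, and $C^{-1}$ is a union of large finite stars. For a small set $X$ of edges, $|XC|$ is then nearly proportional to the number of endpoints of these edges. This does not yet distinguish a cycle from a tree on the same number of vertices, and we break the tie by making many pairs of stars share an edge.

One ingredient comes from Rips and Segev \cite{RiS87}: the unique products at the ends of a long progression are placed inside other progressions, following the edges of a graph of large girth. Torsion is excluded by the weight test of Bogley and Pride \cite{BoP92}. The passage to direct powers uses compressions, in the manner of Bollob\'as and Leader \cite{BoL96}.

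We do not know whether the cardinality of an $n$-atom is bounded in terms of $n$ alone. In our examples $C$ is much larger than $U$, so they do not decide Freiman's $(3k-4)$-conjecture for torsion-free groups, which motivated \cite{BPS12}. Some products in Theorem~\ref{thm:three} have three representations, so we also do not obtain a zero divisor with a support of size three, the case studied in \cite{AbJ18}. Zero divisors in group algebras of torsion-free groups have recently been constructed in \cite{Ope26}.

\section{Presentations and angles}
\label{sec:angles}

This section collects two standard tools. By a cycle in a graph we mean a simple closed path; a loop and a pair of parallel edges count as cycles.

Let $G=\langle z,{\bf x}\mid {\bf r}\rangle$ be a finite presentation whose relators are cyclically reduced words
$$
x_1z^{a_1}x_2z^{a_2}\cdots x_\ell z^{a_\ell},\qquad x_j\in{\bf x}^{\pm1},\quad a_j\in\Z,\quad \ell\geq 3.
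$$
The $\ell$ cyclic subwords $x_jz^{a_j}x_{j+1}$ are the {\it corners} of the relator. The {\it link} $\Lambda$ is the graph on $\Z\times{\bf x}^{\pm1}$ which has, for every corner $xz^ay$ and every $i\in\Z$, an edge joining $(i,x^{-1})$ to $(i+a,y)$. We assign to each corner an angle in $(0,\pi)$, and regard it as the length of the corresponding edges of $\Lambda$. Throughout the section we assume the following.
\begin{description}
\item[(A)] The angles of a relator with $\ell$ corners add up to $(\ell-2)\pi$.
\item[(B)] Every cycle of $\Lambda$ has length at least $2\pi$.
\end{description}

\begin{prop}[Bogley and Pride]
\label{weight}
The subgroup $Z=\langle z\rangle$ of $G$ is infinite, and $G$ is torsion-free.
\end{prop}

This is the weight test \cite[Theorem~2.1 and (0.4)]{BoP92} for a presentation relative to an infinite cyclic group, see also \cite{BEW18}. The weights are our angles divided by $\pi$. The admissible closed paths of the star graph are the projections of the closed non-backtracking paths of $\Lambda$, and each of the latter contains a cycle. By (B), $\Lambda$ has no parallel edges, so no relator is a proper power and the presentation is orientable. The test yields that the infinite cyclic group embeds in $G$ and contains a conjugate of every finite subgroup of $G$.

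In the Cayley complex of the presentation, contract each line formed by $z$-edges to a point. We obtain a simply connected $2$-complex $\Sigma$ whose vertices are the cosets $gZ$. For $g\in G$ and $x\in{\bf x}$ it has an edge $e(g,x)$ from $gZ$ to $gxZ$, and for $g\in G$ and a relator with $\ell$ corners it has a face with $\ell$ sides. The group acts on $\Sigma$ from the left, freely on the edges and on the faces.

The choice of a representative $g$ identifies the link of the vertex $gZ$ with $\Lambda$. For $x\in{\bf x}$, the pair $(i,x)$ stands for the initial end of $e(gz^i,x)$, and $(i,x^{-1})$ stands for the terminal end of $e(gz^ix^{-1},x)$. Changing the representative translates the first coordinate. The {\it angle} between two ends of edges at a vertex is their distance in $\Lambda$.

The next statement is a form of the combinatorial Gauss--Bonnet theorem, see McCammond and Wise \cite{McW02}. We include the short argument because we need the case of equality.

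\begin{lem}
\label{gauss}
The angles of a cycle of $\Sigma$ with $\ell$ edges add up to at most $(\ell-2)\pi$. Suppose that equality holds, and that at each vertex of the cycle every shortest path in $\Lambda$ between the two ends is a single edge. Then the cycle bounds a face.
\end{lem}
{\it Proof: } By van Kampen's lemma the cycle bounds a reduced diagram, which is a topological disc because the cycle is simple. If the diagram has $p$ interior vertices, then (A) and Euler's formula show that the angles of all its corners add up to $(2p+\ell-2)\pi$. The corners around an interior vertex form a closed non-backtracking path in $\Lambda$, and hence contribute at least $2\pi$. The corners at a boundary vertex form a path in $\Lambda$ between the two ends of the cycle at that vertex. This proves the inequality.

In the case of equality these paths are shortest ones. Under our assumption there is then only one corner at each boundary vertex, so the diagram is a single face. \ Q.E.D.

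\section{The groups}
\label{sec:groups}

From now on we fix $m\geq 3$, which will be the cardinality of $U$, and we put
$$
\beta=\frac{(m-2)\pi}{m},\qquad \eps=\frac{\pi}{4m}.
$$
Note that $\beta\geq\pi/3$ and $4\eps\leq\beta<\pi-2\eps$. Our first relator involves $z$ and one more generator $w$, namely
$$
R=\left\{\begin{array}{ll}
w^2z^3w^{-1}z^2&\mbox{ if $m=3$,}\\
wzwz^2\cdots wz^m&\mbox{ if $m\geq 4$.}
\end{array}\right.
$$
Each of its $m$ corners gets the angle $\beta$. We write $i^+=(i,w)$ and $i^-=(i,w^{-1})$, and call these vertices of the link the {\it ports} of index $i$. Let $\Lambda_0$ be the graph on the ports given by the corners of $R$. If $m=3$, then its edges are
$$
\{i^-,i^+\},\qquad \{i^+,(i+2)^+\},\qquad \{i^-,(i+3)^-\}\qquad (i\in\Z).
$$
If $m\geq 4$, then they are $\{i^-,(i+j)^+\}$ for $i\in\Z$ and $1\leq j\leq m$. In both cases the indices of adjacent ports differ by at most $m$.

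We need to cut $\Lambda_0$ in two at ports which are far from each other. Let
$$
\begin{array}{lll}
S=\{0,2,3,4,\ldots\},&Q=\{(-2)^+,\,3^+,\,(-3)^-,\,2^-,\,4^-\}&\mbox{ if $m=3$,}\\
S=\{0,1,2,3,\ldots\},&Q=\{(-1)^-,\,(-2)^-,\ldots,(-m)^-\}&\mbox{ if $m\geq 4$.}
\end{array}
$$

\begin{lem}
\label{cut}
The graph $\Lambda_0$ has the following properties.
\begin{description}
\item[(i)] Every cycle has length at least $2\pi$.
\item[(ii)] Distinct ports in $Q$ are at distance at least $\pi$.
\item[(iii)] If exactly one endpoint of an edge has its index in $S$, then the edge has an endpoint in $Q$.
\end{description}
\end{lem}
{\it Proof: } If $m\geq 4$, then $\beta\geq\pi/2$, and $\Lambda_0$ is a simple bipartite graph with $Q$ in one of the classes. This gives (i) and (ii). An edge as in (iii) is $\{i^-,(i+j)^+\}$ with $i<0\leq i+j$, and then $i^-\in Q$.

Let $m=3$, so that $\beta=\pi/3$. The edges $\{i^-,i^+\}$ form a matching, and a cycle uses a positive even number of them. If it uses at least four, then it has at least $8$ edges. If it uses two, then their indices differ by a non-zero multiple of $6$, and the cycle has at least $2+3+2$ edges. This proves (i).

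If two distinct ports are joined by a path with at most two edges, then their indices differ by $2$ or $4$ when both signs are $+$, by $3$ or $6$ when both signs are $-$, and by $0$, $2$ or $3$ when the signs are opposite. The corresponding sets of differences in $Q$ are $\{5\}$, $\{2,5,7\}$ and $\{1,4,6\}$, so (ii) holds. Finally, the edges in (iii) are
$$
\{(-2)^+,0^+\},\quad\{1^+,3^+\},\quad\{(-3)^-,0^-\},\quad\{(-1)^-,2^-\},\quad\{1^-,4^-\},
$$
and each of them meets $Q$. \ Q.E.D.\\

Put $q=2|Q|$ and $d=\binom m2q$. By Erd\H os and Sachs \cite{ErS63}, there is a finite connected $2(q+d)$-regular graph $\Gamma=(V,E)$ of girth at least $8m$. We write $N=|V|$, so that $|E|=(q+d)N$. Orient $\Gamma$ along an Euler tour. At each vertex call $q$ of the outgoing edges {\it primary}, and the other $d$ {\it secondary}. The initial half-edges of the primary edges are called {\it anchored}, and all other half-edges are called {\it free}. Let $J$ be the number of free half-edges. So far everything depends only on $m$.

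Next choose an integer $K\geq 10m$, which will later be taken large, and set
$$
L=K^{J+1},\qquad P=S\setminus(S+L),\qquad Q^*=Q\cup(Q+L),
$$
where $Q+L$ is obtained by adding $L$ to the indices. Since $S+L\subset S$, we have $|P|=L$, and by Lemma~\ref{cut}~(iii),
\begin{equation}
\label{separate}
\mbox{every edge of $\Lambda_0$ with exactly one index in $P$ meets $Q^*$.}
\end{equation}

We assign a port to each half-edge of $\Gamma$. At every vertex the $q$ anchored half-edges receive the $q$ ports in $Q^*$. The free half-edges receive ports with the indices $K,K^2,\ldots,K^J$, each index being used once in the whole graph. Their signs are chosen so that the two ports of every edge have opposite signs, which is possible since every edge has a free half. As $P$ contains $\{2,\ldots,L-1\}$,
\begin{equation}
\label{deep}
\begin{array}{c}
\mbox{the port of a free half-edge and all its neighbours in $\Lambda_0$}\\
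\mbox{have their indices in $P$.}
\end{array}
\end{equation}

Now we define
$$
G=\langle z,\ w,\ c_v\ (v\in V)\mid R,\ R_f\ (f\in E)\rangle,
$$
where for an edge $f$ with the port $i^+$ at $u$ and the port $j^-$ at $v$,
$$
R_f=c_uz^iwz^{-j}c_v^{-1}.
$$
The corner $c_v^{-1}c_u$ gets the angle $\eps$. The corners $c_uz^iw$ and $wz^{-j}c_v^{-1}$ correspond to the halves of $f$ at $u$ and at $v$, respectively. The one corresponding to the initial half gets the angle $\pi/2$, and the other gets $\pi/2-\eps$. Thus (A) holds.

Let us describe the link. For each $k\in\Z$ the vertices $(k,c_v)$, $v\in V$, form a component of $\Lambda$, which is a copy of $\Gamma$ with edges of length $\eps$. The rest of $\Lambda$ consists of $\Lambda_0$, the vertices $(k,c_v^{-1})$, which we call {\it hubs}, and the edges at the hubs, which we call {\it spokes}. For each half-edge at $v$, with port $i^\pm$ say, a spoke joins $(k,c_v^{-1})$ to $(k+i)^\pm$. A spoke is called anchored if its half-edge is. Anchored spokes have length $\pi/2$, and all spokes have length at least $\pi/2-\eps$.

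\begin{lem}
\label{hubs}
The spokes have the following properties.
\begin{description}
\item[(i)] The ports of two spokes at the same hub are at distance at least $\pi$ in $\Lambda_0$, and at distance at least $2\pi$ unless both spokes are anchored.
\item[(ii)] If two distinct hubs have two common neighbours, then the four spokes involved are anchored.
\end{description}
\end{lem}
{\it Proof: } The index of a half-edge differs by at most $m+1$ from exactly one of the numbers $0,K,K^2,\ldots,K^{J+1}$, which we call its leading term. A free half-edge shares its leading term with no other half-edge.

If the two half-edges in (i) have the same leading term, then they are anchored, their ports lie both in $Q$ or both in $Q+L$, and Lemma~\ref{cut}~(ii) applies. Otherwise their indices differ by at least $K-2m-2\geq 6m$, so the distance is at least $6\beta\geq 2\pi$.

For (ii), let the hubs be $(k,c_u^{-1})$ and $(l,c_v^{-1})$. There are two half-edges at $u$ with indices $i,i'$, and two half-edges at $v$ with indices $j,j'$, such that $k+i=l+j$ and $k+i'=l+j'$. Hence $i+j'=j+i'$. Since $K>4(m+1)$, the leading terms satisfy the same equation. By the uniqueness of expansions in base $K$, the two leading terms on the left are those on the right, in some order. Suppose that one of the four half-edges is free; by symmetry, let it be the one with index $i$. It differs from the half-edge with index $i'$, so it coincides with the one with index $j$. Then $u=v$ and $k=l$, a contradiction. \ Q.E.D.

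\begin{prop}
\label{torsionfree}
The presentation of $G$ satisfies {\rm (B)}. In particular, $G$ is torsion-free.
\end{prop}
{\it Proof: } A cycle in a copy of $\Gamma$ has length at least $8m\eps=2\pi$. Consider any other cycle, and let $h$ be the number of its hubs. If $h=0$, then we use Lemma~\ref{cut}~(i), and if $h=1$, then we use Lemma~\ref{hubs}~(i). If $h\geq 3$, then the spokes alone have length at least $3\pi-6\eps>2\pi$.

If $h=2$, then the spokes have length at least $2\pi-4\eps$. This suffices if the cycle contains an edge of $\Lambda_0$, because $\beta\geq 4\eps$. Otherwise the cycle consists of four spokes, and each of them has length $\pi/2$ by Lemma~\ref{hubs}~(ii). The last statement follows from Proposition~\ref{weight}. \ Q.E.D.

\section{Products and polygons}
\label{sec:products}

We identify $g\in G$ with the edge $e(g,w)$ of $\Sigma$, and we write $\Sigma_w$ for the graph formed by these edges. Thus subsets of $G$ are sets of edges of $\Sigma_w$. The faces belonging to $R$ are called {\it polygons}, and the vertices $c_vZ$, $v\in V$, are called {\it centres}. We always use the representative $c_v$ to name the ports at the centre $c_vZ$.

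By Lemma~\ref{gauss}, $\Sigma$ has no loops and no parallel edges. Since the edges $e(1,c_v)$ start at the same vertex, the centres are distinct. The relation $R_f=1$ says that the edge $c_uz^i$ joins $c_uZ$ to $c_vZ$, and that its ends are the ports $i^+$ and $j^-$ assigned to $f$. In this way we regard $\Gamma$ as a subgraph of $\Sigma_w$, and $V$ as the set of centres.

We will use the following properties of distances in $\Lambda$. They follow from the fact that a path through a hub has length at least $\pi-2\eps>\beta$, together with Lemma~\ref{hubs}~(i) in the case of (c).
\begin{description}
\item[(a)] A path between distinct ports has length at least $\beta$, with equality only if it is an edge of $\Lambda_0$.
\item[(b)] A hub is at distance at least $\pi/2-\eps$ from any port, and at least $\pi-2\eps$ from any other hub.
\item[(c)] Two neighbours of a hub are at distance at least $\pi-2\eps$. In particular, the angle between two adjacent edges of $\Gamma$ is at least $\pi-2\eps$.
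\end{description}

\begin{lem}
\label{girth}
The graph $\Sigma_w$ has girth $m$, and its cycles with $m$ edges are precisely the boundaries of the polygons.
\end{lem}
{\it Proof: } For a cycle with $\ell$ edges, (a) and Lemma~\ref{gauss} give $\ell\beta\leq(\ell-2)\pi$, that is, $\ell\geq m$. If $\ell=m$, then all angles equal $\beta$, and the cycle bounds a face by the second part of Lemma~\ref{gauss}. This face is a polygon, as all its sides lie in $\Sigma_w$. Conversely, the boundary of a polygon is a closed non-backtracking path with $m$ edges, and hence it is a cycle. \ Q.E.D.\\

For distinct vertices $x$ and $y$, let $\mu(x,y)$ be the number of $g\in G$ such that both $gx$ and $gy$ are centres.

\begin{lem}
\label{pairs}
We have $\mu(x,y)\leq (q+d)N$ if $x$ and $y$ are adjacent in $\Sigma_w$, and $\mu(x,y)\leq qN$ otherwise.
\end{lem}
{\it Proof: } Let $T=\{g\in G:\,x,y\in gV\}$, so that $|T|=\mu(x,y)$. For $g\in T$ let $\delta_g$ be the distance of $x$ and $y$ in the graph $g\Gamma$. The edges $e(g,c_v)$ join the vertex $o_g=gZ$ to all vertices of $g\Gamma$, and their terminal ends are hubs. The angle at $o_g$ between the edges leading to $x$ and $y$ is $\eps\delta_g$.

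Suppose first that $x$ and $y$ are adjacent in $\Sigma_w$. By (b) and Lemma~\ref{gauss}, the cycle $o_g,x,y$ gives $\delta_g\leq 2$. If $\delta_g=2$, and $t$ is the middle vertex of the path in $g\Gamma$, then by (a) and (c) the cycle $x,t,y$ has angle sum at least $\pi-2\eps+2\beta>\pi$, which is impossible. Hence $g$ maps an edge of $\Gamma$ to the edge $xy$. As the action on edges is free, $|T|\leq|E|=(q+d)N$.

Now suppose that $x$ and $y$ are not adjacent in $\Sigma_w$, so that $\delta_g\geq 2$ for all $g\in T$. We may assume that $|T|\geq 2$. Let $g,h\in T$ be distinct. Then $o_g\neq o_h$, since $\Sigma$ has no parallel edges. By (b), the cycle $o_g,x,o_h,y$ yields
$$
2(\pi-2\eps)+\eps\delta_g+\eps\delta_h\leq 2\pi,
$$
and hence $\delta_g=\delta_h=2$. If the middle vertices $t_g$ and $t_h$ of the two paths were distinct, then the cycle $x,t_g,y,t_h$ would have angle sum at least $2(\pi-2\eps)+2\beta>2\pi$. Thus all $g\in T$ have the same middle vertex $t$.

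In the link of $t$, the edges $o_gt$, $g\in T$, give $|T|$ distinct hubs. Each of them is adjacent to the two ports given by the edges $tx$ and $ty$. By Lemma~\ref{hubs}~(ii), all the spokes involved are anchored. A port lies on at most one spoke for each half-edge of $\Gamma$, and there are $qN$ anchored half-edges. Therefore $|T|\leq qN$. \ Q.E.D.\\

We can now define the two sets. Let $U\subset G$ be the set of sides of a fixed polygon. Then $|U|=m$, and as $g$ runs through $G$, the set $gU$ runs through the boundaries of the polygons, once for each polygon. In particular, every edge of $\Sigma_w$ lies on exactly $m$ polygons. For $m=3$ we may take $U=\{1,w,z^{-2}\}$. Let
$$
B=\{c_vz^i,\ c_vz^iw^{-1}:\ v\in V,\ i\in P\},\qquad C=B^{-1},\qquad M=NL.
$$
Thus $B$ consists of the edges which have, at some centre, a port with index in $P$. We have $M\leq|C|\leq 2M$. For any $X\subset G$, the number of representations of $g^{-1}$ as an element of $XC$ is $|gX\cap B|$, and hence
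\begin{equation}
\label{count}
|XC|=|\{g\in G:\ gX\cap B\neq\emptyset\}|.
\end{equation}

\begin{prop}
\label{upper}
Every element of $UC$ has at least two representations, and
$$
|UC|\leq mM-mdN.
$$
\end{prop}
{\it Proof: } Call a corner of a polygon {\it full} if it lies at a centre and both of its ports have their indices in $P$. We claim that a polygon with a side in $B$ has a full corner. This polygon has a corner at a centre with at least one index in $P$. If this corner is not full, then by (\ref{separate}) one of its ports lies in $Q^*$. The corresponding side of the polygon is a primary edge of $\Gamma$. The other half of this edge is free, so the corner at its other endpoint is full by (\ref{deep}). This proves the claim. Both sides at a full corner belong to $B$, and the first statement follows.

The edges of $\Lambda_0$ fall into $m$ classes under translation, and at a given centre each class gives at most $|P|=L$ full corners. Hence there are at most $mM$ full corners in total.

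A polygon which meets $B$ and has $j$ secondary edges among its sides has at least $j+1$ full corners. For $j=0$ this is the claim. For $j\geq 1$, the $j$ edges form a forest, because the girth of $\Gamma$ exceeds $m$. So they have at least $j+1$ endpoints, and the corners there are full by (\ref{deep}). Each of the $dN$ secondary edges belongs to $B$ and lies on $m$ polygons. Summing over the $|UC|$ polygons which meet $B$, we get $|UC|+mdN\leq mM$. \ Q.E.D.\\

\noindent{\it Proof of Theorem~\ref{thm:three}: } Take $m=3$ in Propositions~\ref{torsionfree} and~\ref{upper}. \ Q.E.D.\\

The next lemma provides the lower bounds for all competing sets.

\begin{lem}
\label{lower}
Let $X\subset G$ be finite, let $W$ be the set of endpoints of the edges in $X$, and let $r=|W|$. Then $|X|\leq\binom r2$, and
$$
|XC|\geq \frac{rM}{N},\qquad |XC|\geq rM-\sum_{\{x,y\}\subset W}\mu(x,y)\geq rM-\binom r2|E|.
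$$
\end{lem}
{\it Proof: } The bound on $|X|$ holds because $\Sigma_w$ is a simple graph. For each $x\in W$ choose an end at $x$ of an edge in $X$. Let $T_x$ be the set of $g\in G$ which map this end to a port at a centre with index in $P$. The group acts simply transitively on the initial ends of the edges of $\Sigma_w$, and also on their terminal ends, so $|T_x|=M$. By (\ref{count}), $|XC|$ is at least the cardinality of the union of the sets $T_x$.

If $g\in T_x$, then $gx$ is a centre. Therefore each $g$ lies in at most $N$ of these sets, and $|T_x\cap T_y|\leq\mu(x,y)$. The estimates follow by double counting, by inclusion--exclusion, and by Lemma~\ref{pairs}, respectively. \ Q.E.D.

\section{Large atoms}
\label{sec:atoms}

We recall that $N$ and $|E|$ depend only on $m$, while $M$ can be made arbitrarily large by the choice of $K$.\\

\noindent{\it Proof of Theorem~\ref{thm:main}: } Let $m=n+1$, and choose $K$ so that
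\begin{equation}
\label{large}
M>\binom{4m^2N}{2}(|E|+1).
\end{equation}
Let $X$ be an $n$-atom for $C$, and let $W$ and $r$ be as in Lemma~\ref{lower}. Since left translates of atoms are atoms, it is enough to show that $X$ is a left translate of $U$. By the definition of an atom and Proposition~\ref{upper},
\begin{equation}
\label{compare}
|XC|-|X|\leq |UC|-m<mM.
\end{equation}

We first bound $r$. Applying (\ref{BPS}) with $k=mM$, we get $|X|\leq 3m^2M$, and hence $|XC|\leq 4m^2M$. Lemma~\ref{lower} gives $r\leq 4m^2N$, and then, with (\ref{large}), it gives
$$
|XC|-|X|\geq rM-\binom r2(|E|+1)>(r-1)M.
$$
Comparing this with (\ref{compare}), we obtain $r\leq m$.

Suppose that $W$ induces a forest in $\Sigma_w$. Since $|X|\geq m-1$, this forest is a tree with $m$ vertices, and $X$ is the set of its $m-1$ edges. Lemmas~\ref{pairs} and~\ref{lower}, the choice $d=\binom m2q$ and Proposition~\ref{upper} yield
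$$
|XC|\geq mM-(m-1)dN-\binom m2qN=mM-mdN\geq|UC|.
$$
As $|X|=m-1$, this contradicts (\ref{compare}).

Therefore the graph induced by $W$ contains a cycle. By Lemma~\ref{girth}, this cycle passes through all of $W$, has no chord, and bounds a polygon. Thus $X\subset gU$ for some $g\in G$. If $|X|=m-1$, then $XC=gUC$ by the first statement of Proposition~\ref{upper}, which again contradicts (\ref{compare}). We conclude that $X=gU$. \ Q.E.D.\\

For the rest of the paper let $m=3$, and assume (\ref{large}). We put
$$
\varphi(s)=\min_{|X|=s}\frac{|XC|}{|C|},\qquad \lambda=\frac{|UC|}{|C|},\qquad\theta=\log_3\lambda.
$$
By (\ref{kemp}) and Proposition~\ref{upper} we have $1<\lambda\leq 3/2$, and so $0<\theta<0.37$. The function $\varphi$ is non-decreasing, with $\varphi(0)=0$ and $\varphi(1)=1$. Since $U$ is a $2$-atom, every two-element set $X$ satisfies $|XC|-2>|UC|-3$. Hence
\begin{equation}
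\label{flat}
\varphi(2)=\varphi(3)=\lambda=3^\theta.
\end{equation}

\begin{lem}
\label{profile}
If $K$ is large enough, then $\varphi(s)\geq s^\theta+\frac1{30}$ for all $s\geq 4$.
\end{lem}
{\it Proof: } Choose $r_0$, depending only on $N$, such that $r/(2N)\geq r^{0.74}+1$ for all $r>r_0$. Then choose $K$ so that $M\geq 50r_0|E|$.

Let $X$ consist of $s\geq 4$ edges with $r$ endpoints, so that $s\leq\binom r2$ and $r\geq 4$. Recall that $|C|\leq 2M$. If $r>r_0$, then Lemma~\ref{lower} gives
$$
\frac{|XC|}{|C|}\geq\frac r{2N}\geq r^{0.74}+1\geq s^\theta+1.
$$
If $r\leq r_0$, then it gives $|XC|\geq 0.99\,rM$, and hence $|XC|/|C|\geq 0.495\,r$. The function $\binom r2^{0.37}/r$ decreases for $r\geq 4$, and its value at $4$ is less than $0.486$. Therefore
$$
\frac{|XC|}{|C|}\geq s^\theta+0.009\,r>s^\theta+\frac1{30},
$$
as required. \ Q.E.D.\\

We fix such a $K$, and we write $C_k$ and $U_k$ for the $k$-th Cartesian powers of $C$ and $U$. Let $\N=\{1,2,\ldots\}$. For a finite $Y\subset\N^k$, let $\vol(Y)$ be the volume of
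$$
\bigcup_{y\in Y}\,[0,\varphi(y_1))\times\cdots\times[0,\varphi(y_k)).
$$

\begin{lem}
\label{compress}
For every finite $X\subset G^k$ there is a set $Y\subset\N^k$ with $|Y|=|X|$ and $\vol(Y)\leq|XC_k|/|C|^k$.
\end{lem}
{\it Proof: } Give each point of $G$ the mass $1/|C|$, and give the real line the Lebesgue measure. Let the shadow of $g\in G$ be $gC$, and let the shadow of $s\in\N$ be $[0,\varphi(s))$. In a product of copies of $G$ and $\N$, the shadow of a point is the product of the shadows of its coordinates, and the shadow of a set is the union of the shadows of its points. The shadow of $X$ has measure $|XC_k|/|C|^k$.

We replace the factors $G$ by $\N$ one at a time. In each step, the fibre $X_y\subset G$ over a point $y$ of the remaining factors is replaced by $\{1,\ldots,|X_y|\}$. This preserves the cardinality. Consider the section of the shadow over a point $\xi$ in the remaining coordinates. Before the step it is the union of the sets $X_yC$, taken over those $y$ whose shadow contains $\xi$. After the step it is an interval whose length is the maximum of $\varphi(|X_y|)$ over the same $y$. So the measure of the shadow does not increase. \ Q.E.D.

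\begin{lem}
\label{volume}
Every finite $Y\subset\N^k$ satisfies $\vol(Y)\geq|Y|^\theta$. If $Y$ is not contained in $\{1,2,3\}^k$, then $\vol(Y)\geq|Y|^\theta+\frac1{30}$.
\end{lem}
{\it Proof: } We use induction on $k$, starting from the trivial case $k=0$, where a point has volume $1$. Adding to $Y$ all points which lie coordinatewise below a point of $Y$ does not change the volume. So we may assume that the slices $Y_s=\{y:\,(s,y)\in Y\}$ satisfy $Y_1\supset Y_2\supset\cdots$. If $Y\not\subset\{1,2,3\}^k$, then we permute the coordinates so that $Y_4\neq\emptyset$.

Let $v_s=\vol(Y_s)$. By (\ref{flat}) and Lemma~\ref{profile},
$$
\vol(Y)=\sum_{s\geq 1}(v_s-v_{s+1})\varphi(s)\geq\sum_{s\geq 1}(v_s-v_{s+1})s^\theta+\frac{v_4}{30}.
$$
The sequence $(v_1,v_2,\ldots)$ is the sum over $s$ of $v_s-v_{s+1}$ times the characteristic function of $\{1,\ldots,s\}$, and this function has norm $s^\theta$ in $\ell^{1/\theta}$. The triangle inequality and the induction hypothesis give
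$$
\sum_{s\geq 1}(v_s-v_{s+1})s^\theta\geq\Big(\sum_{s\geq 1}v_s^{1/\theta}\Big)^\theta\geq\Big(\sum_{s\geq 1}|Y_s|\Big)^\theta=|Y|^\theta.
$$
Finally, $v_4\geq 1$ if $Y_4\neq\emptyset$. \ Q.E.D.\\

\noindent{\it Proof of Theorem~\ref{thm:power}: } Let $X\subset G^k$ be a finite set with $|X|>3^k-2^k/30$, and let $Y$ be given by Lemma~\ref{compress}. If $Y\subset\{1,2,3\}^k$, then $Y$ meets $\{2,3\}^k$, and $\vol(Y)=\lambda^k$ by (\ref{flat}). Otherwise Lemma~\ref{volume} and the inequalities $\theta<1$ and $\lambda\leq 3/2$ yield
$$
\vol(Y)\geq\lambda^k\Big(1-\frac{(2/3)^k}{30}\Big)^\theta+\frac1{30}\geq\lambda^k-\frac{(2\lambda/3)^k}{30}+\frac1{30}\geq\lambda^k.
$$
In both cases $|XC_k|\geq\lambda^k|C|^k=|U_kC_k|$. If in addition $|X|<3^k$, then
$$
|XC_k|-|X|>|U_kC_k|-|U_k|.
$$
Since $|U_k|=3^k\geq n$, no set $X$ with $n\leq|X|<3^k$ attains $\kappa_n(C_k)$. Hence every $n$-atom for $C_k$ has at least $3^k$ elements. \ Q.E.D.

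\end{document}
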